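# A short proof that tridiagonal pairs of $q$-Racah type give modules for the $q$-tetrahedron algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terwilliger proved that a tridiagonal pair of $q$-Racah type gives its underlying vector space two segregated module structures for the $q$-tetrahedron algebra. We give a short proof of the full theorem by elementary linear algebra. It uses no basic hypergeometric series, no representation theory of $U_q(\mathfrak{sl}_2)$, and no earlier result about the double lowering operator. The only result we quote is the split decomposition theorem, which is already needed for the statement.

## 1. The theorem

Let $\mathbb F$ be any field and $V$ a nonzero finite-dimensional $\mathbb F$-vector space. Fix nonzero $a,q\in\mathbb F$ with $q^4\ne1$. We identify scalars with scalar operators and write
$$h=q-q^{-1},\qquad [X,Y]=XY-YX,\qquad [X,Y]_q=qXY-q^{-1}YX.$$

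### Tridiagonal pairs

Let $A,A^*$ be a tridiagonal pair on $V$ of diameter $d\ge1$. Thus $A,A^*$ are diagonalizable, they have no common invariant subspace other than $0$ and $V$, and their eigenspaces $V_0,\dots,V_d$ and $V_0^*,\dots,V_d^*$ are ordered so that
$$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad AV_i^*\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}.$$
Subspaces with subscript $-1$ or $d+1$ are zero. We assume that the eigenvalue of $A$ on $V_i$ is
$$\theta_i=aq^{d-2i}+a^{-1}q^{2i-d}.$$
The pair has *$q$-Racah type* if the eigenvalues of $A^*$ also have this form, with some $b$ in place of $a$. We will not need that condition.

The $\theta_i$ are distinct, and $\theta_0-\theta_i=(1-q^{-2i})(aq^d-a^{-1}q^{2i-d})$. Hence $q^d,q^{d-2},\dots,q^{-d}$ are distinct, and $c:=a-a^{-1}\ne0$.

Put $V_{\ge i}=\sum_{j\ge i}V_j$ and $V_{\le i}=\sum_{j\le i}V_j$. For $0\le i\le d$ put
$$F_i=V_0^*+\dots+V_i^*,\qquad U_i=F_i\cap V_{\ge i},\qquad U_i'=F_i\cap V_{\le d-i}.$$
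The split decomposition theorem [ITT, Theorem 4.6], applied to the ordering $V_0,\dots,V_d$ and to its reverse, gives:

- **(S1)** $F_i=U_0\oplus\dots\oplus U_i=U'_0\oplus\dots\oplus U'_i$.
- **(S2)** $V_{\ge i}=U_i\oplus\dots\oplus U_d$ and $V_{\le d-i}=U'_i\oplus\dots\oplus U'_d$.
- **(S3)** $(A-\theta_i)U_i\subseteq U_{i+1}$ and $(A-\theta_{d-i})U'_i\subseteq U'_{i+1}$.

Let $K$ act on $U_i$ as $q^{d-2i}$, let $B$ act on $U_i'$ as $q^{d-2i}$, and let $W$ act on $V_i$ as $w_i=(-a)^iq^{i(d-i)}$. As in [T1], define
$$M=\frac{aK-a^{-1}B}{a-a^{-1}},\qquad N=\frac{a^{-1}K^{-1}-aB^{-1}}{a^{-1}-a},\qquad Q=W^{-1}MW,$$
$$\psi=q\,(a-a^{-1}K^{-1}B)^{-1}(1-K^{-1}B),$$
$$\Lambda=(A-aK-a^{-1}K^{-1})\psi+qK+q^{-1}K^{-1}.$$
Here $\psi$ is Bockting-Conrad's double lowering operator. Section 4 shows that all the required inverses exist. The alternative expressions for $Q,\psi,\Lambda$ in [T1] will also come out of the proof.

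### The $q$-tetrahedron algebra

The algebra $\boxtimes_q$ of [IT1] has generators $x_{ij}$ with $i,j\in\mathbb Z_4$ and $j-i\in\{1,2\}$. Write
$$e_i=x_{i,i+1},\qquad g_i=x_{i+2,i}\qquad(i\in\mathbb Z_4).$$
The defining relations are, for all $i$,
$$g_ig_{i+2}=1,\tag{1}$$
$$[g_i,e_i]_q=[e_{i-1},g_{i+2}]_q=[e_{i-1},e_i]_q=h,\tag{2}$$
$$\big[e_i,\,[[e_i,e_{i+2}]_q,e_i]_q\big]=0.\tag{3}$$
Relation (3) is the cubic $q$-Serre relation written with brackets.

Given $t\ne0$, put $s_0=s_2=t$ and $s_1=s_3=t^{-1}$. A nonzero finite-dimensional $\boxtimes_q$-module is *$t$-segregated* [T1, Definition 16.1] if the following hold on it for all $i$:
$$[g_i,e_i]=hs_i^{-1}(e_{i-1}-g_i),\qquad [e_{i-1},g_{i+2}]=hs_i(e_i-g_{i+2}),\tag{4}$$
$$[e_{i-1},e_{i+1}]=hs_i(e_i-e_{i+2}).\tag{5}$$
Finally, put
$$\Omega_i=qe_{i+1}(1-g_ie_i)+q^{-1}g_i+qe_i,$$
$$C_i=s_i(e_ie_{i+2}-1)+qe_{i-1}+q^{-1}e_{i+1}.$$
The $\Omega_i$ are the Casimir elements of the four copies of $U_q(\mathfrak{sl}_2)$ in $\boxtimes_q$. On a segregated module the eight elements $\Omega_i,C_i$ act as the same operator, denoted $\Upsilon$. We reprove this in Section 3.

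**Theorem 1** (Terwilliger [T1, Theorems 18.1 and 18.2]). *Each column below makes $V$ a $t$-segregated $\boxtimes_q$-module. In both cases $\Upsilon=\Lambda$ on $V$.*

| generator | $t=a$ | $t=a^{-1}$ |
|---|---|---|
| $e_0=x_{01}$ | $W^{-1}KW$ | $W^{-1}BW$ |
| $e_1=x_{12}$ | $WK^{-1}W^{-1}$ | $WB^{-1}W^{-1}$ |
| $e_2=x_{23}$ | $Q^{-1}+W\psi W^{-1}$ | $Q^{-1}+W\psi W^{-1}$ |
| $e_3=x_{30}$ | $Q^{-1}+W^{-1}\psi W$ | $Q^{-1}+W^{-1}\psi W$ |
| $g_0=x_{20}$ | $Q^{-1}$ | $Q^{-1}$ |
| $g_1=x_{31}$ | $K$ | $B$ |
| $g_2=x_{02}$ | $Q$ | $Q$ |
| $g_3=x_{13}$ | $K^{-1}$ | $B^{-1}$ |

## 2. Previous work and what is new

The proof in [T1] is the only earlier proof I know of. It has three main ingredients.

- It imports the theory of $\psi$, $\Lambda$ and $M$ from [B1, B2, B3], which uses a refinement of the split decomposition and two $U_q(\mathfrak{sl}_2)$-actions. It also imports formulas for conjugation by $W^2$ from [T2].
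- It expands $W$ by the $q$-Chu–Vandermonde sum, and manipulates the series to obtain the key relations between $K$ and $W$ [T1, Section 6 and Proposition 13.1].
- It extends a $U_q(\mathfrak{sl}_2)$-action to $\boxtimes_q$. This requires checking the 22 relations (2), (4), (5), which is left as routine [T1, Proposition 17.4].

The new contribution here is the proof, which rests on two observations.

1. **Six equations suffice** (Section 3). Given (1), all 26 relations (2)–(5) follow from two equations at each of the four vertices of the tetrahedron. These equations factor, and the factorization shows that three vertices force the fourth. The equations at the fourth vertex are exactly [T1, Proposition 13.1], so the hypergeometric argument disappears.

2. **The operators $aK$ and $a^{-1}B$ solve the same Riccati equation** (Section 4). We apply the classical device of inverting the difference of two solutions. A few lines then give every property of $\psi$ and $M$ that we need, replacing the imported theory.

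The identities in Lemmas 3 and 4 are known from [B1, B2, B3, T1], and equation (12) is from [IT2, Section 1.1]. The vanishing argument in Lemma 3 resembles a uniqueness argument in [B2, Section 5]. The block comparison in Lemma 4 follows the method of [T1, Section 5]. The elements $C_i$, and the passage from them to the $q$-Serre relations, come from [IRT, Section 9] and [T1, Sections 16–17]. Everything we use from this list is proved below.

## 3. Three corners suffice

In this section $t\neq0$ is arbitrary, and $e_i,g_i\in\operatorname{End}(V)$ are any operators satisfying (1).

We write $\langle X,Y\rangle=Z$ as shorthand for the two equations
$$Z=q(1-XY)=q^{-1}(1-YX).$$
They say that $XY=1-q^{-1}Z$ and $YX=1-qZ$. Equivalently, $[X,Y]_q=h$ and $[X,Y]=hZ$.

By *corner $i$* we mean the condition
$$\langle g_i,e_i\rangle=s_i^{-1}(e_{i-1}-g_i).\tag{6}$$
Its two equations can be written in factored form:
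$$s_i-q^{-1}e_{i-1}=g_i\,(s_ie_i-q^{-1}),\tag{$L_i$}$$
$$s_i-qe_{i-1}=(s_ie_i-q)\,g_i.\tag{$R_i$}$$
Multiply $(L_i)$ on the left, and $(R_i)$ on the right, by $g_{i+2}=g_i^{-1}$. Rearranging gives a third equivalent form of corner $i$:
$$\langle e_{i-1},g_{i+2}\rangle=s_i(e_i-g_{i+2}).\tag{7}$$

Every $t$-segregated module satisfies all four corners, by (2) and (4). The following is a converse.

**Proposition 2.** *If corners $0$, $2$ and $3$ hold, then $V$ is a $t$-segregated $\boxtimes_q$-module. The eight operators $\Omega_i,C_i$ are equal, and their common value $\Upsilon$ commutes with every $e_i$.*

**Proof.** *The fourth corner.* For odd $i$, multiplying $(L_i)$ by $-qt$ and $(R_i)$ by $-q^{-1}t$ puts them in the form
$$te_{i-1}-q=g_i(t-qe_i),\qquad te_{i-1}-q^{-1}=(t-q^{-1}e_i)g_i.$$
Using in turn $(R_0),(L_3),(R_2)$, we get
$$(te_0-q)g_0=t-qe_3=g_1(te_2-q)=g_1(t-qe_1)g_0.$$
Using in turn $(L_0),(R_3),(L_2)$, we get
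$$g_0(te_0-q^{-1})=t-q^{-1}e_3=(te_2-q^{-1})g_1=g_0(t-q^{-1}e_1)g_1.$$
Cancelling $g_0$ gives $(L_1)$ and $(R_1)$. So all four corners hold.

*Relations (2) and (4).* All of these are contained in (6) and (7), except $[e_{i-1},e_i]_q=h$. Let $Z=s_i^{-1}(e_{i-1}-g_i)$. By (6),
$$[Z,e_i]_q=(1-e_ig_i)e_i-e_i(1-g_ie_i)=0.$$
Hence $[e_{i-1},e_i]_q=[g_i,e_i]_q=h$.

*Relation (5).* Multiply $(R_i)$ on the right by $(L_{i+2})$. The factors $g_i$ and $g_{i+2}$ cancel:
$$(s_i-qe_{i-1})(s_i-q^{-1}e_{i+1})=(s_ie_i-q)(s_ie_{i+2}-q^{-1}).$$
After expanding and dividing by $s_i$, this reads $C_{i-1}=C_i$. Let $\Upsilon$ be the common value of the $C_i$. The equation $C_{i-1}=C_{i+1}$ is (5).

*Relation (3).* By (2),
$$[\Upsilon,e_i]=C_ie_i-e_iC_{i+2}=[e_{i-1},e_i]_q-[e_i,e_{i+1}]_q=0.$$
The equation $h\Upsilon=qC_i-q^{-1}C_{i+2}$ reads
$$s_i[e_i,e_{i+2}]_q=h(\Upsilon+s_i)-(q^2-q^{-2})e_{i-1}.$$
Therefore
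$$s_i[[e_i,e_{i+2}]_q,e_i]_q=h^2(\Upsilon+s_i)e_i-h(q^2-q^{-2}),$$
and this commutes with $e_i$.

*The Casimir elements.* By (6),
$$\Omega_i=s_i^{-1}e_{i+1}(e_{i-1}-g_i)+q^{-1}g_i+qe_i.\tag{8}$$
By (7) at corner $i+2$, we have $e_{i+1}g_i=1-q^{-1}s_i(e_{i+2}-g_i)$. Substituting this into (8) gives
$$\Omega_i=s_i^{-1}(e_{i+1}e_{i-1}-1)+qe_i+q^{-1}e_{i+2}=C_{i+1}.\qquad\blacksquare$$

## 4. Two solutions of a Riccati equation

Return to the tridiagonal pair. By (S1), both $K$ and $B$ preserve each $F_i$ and act on $F_i/F_{i-1}$ as $q^{d-2i}$. The same is then true of $M$, so $M$ and $Q$ are invertible. Put
$$k=aK,\qquad \ell=a^{-1}B,\qquad m=M^{-1}.$$
Then $k-\ell=cM$ and $\ell^{-1}-k^{-1}=cN$. Hence $N=\ell^{-1}Mk^{-1}=k^{-1}M\ell^{-1}$, and
$$n:=N^{-1}=km\ell=\ell mk.\tag{9}$$
The operator $a-a^{-1}K^{-1}B=cK^{-1}M$ is invertible, so $\psi$ is defined. Since $K-B=ac(M-K)$, its definition becomes
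$$\psi=qc^{-1}m(K-B)=q(a-mk).$$

Call $X\in\operatorname{End}(V)$ *tridiagonal* if $XV_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.

**Lemma 3.** *The operators $\psi,m,n$ are tridiagonal, and*
$$\begin{aligned}mk&=a-q^{-1}\psi,&\qquad km&=a-q\psi,\\ m\ell&=a^{-1}-q^{-1}\psi,&\qquad \ell m&=a^{-1}-q\psi,\end{aligned}\tag{10}$$
$$[A,\psi]=h(m-n),\qquad [A,m]_q=h(a+a^{-1})-(q^2-q^{-2})\psi.\tag{11}$$

**Proof.** By (S3), $A-k-k^{-1}$ maps $U_i$ into $U_{i+1}$, so $[k,A-k-k^{-1}]_q=0$. The same argument applies to $\ell$ and $U_i'$. Thus $k$ and $\ell$ solve the same Riccati equation:
$$[k,A]_q=h(k^2+1),\qquad [\ell,A]_q=h(\ell^2+1).\tag{12}$$
Subtract these equations and multiply by $m$ on both the left and the right. Since $k^2-\ell^2=c(kM+M\ell)=c(Mk+\ell M)$, the result is
$$[A,m]_q=h(mk+\ell m)=h(km+m\ell).\tag{13}$$
Now (9), (12) and the two forms of (13) give
$$q[A,mk]=[A,m]_q\,k-m\,[k,A]_q=h(n-m),$$
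$$q^{-1}[A,km]=k\,[A,m]_q-[k,A]_q\,m=h(n-m).$$

Put $\psi'=q^{-1}(a-km)$. We have just shown that $[A,\psi]=[A,\psi']=h(m-n)$. So $\psi-\psi'$ commutes with $A$ and preserves $V_{\ge i}$. Also, $mk$ and $km$ act on $F_i/F_{i-1}$ as $a$, so both $\psi$ and $\psi'$ map $F_i$ into $F_{i-1}$. By (S1) and (S2),
$$(\psi-\psi')U_i\subseteq F_{i-1}\cap V_{\ge i}=0.$$
Hence $\psi=\psi'$, which gives the first row of (10). The second row follows from $\ell=k-cM$. Substituting (10) into (13) completes the proof of (11).

It remains to prove tridiagonality. By (10), the identity $k(mk)=(km)k$ says that $K\psi=q^2\psi K$. Also $\psi U_0=\psi F_0=0$. Hence $\psi U_i\subseteq U_{i-1}$ for all $i$. By (S2), both $\psi$ and $m=k^{-1}(a-q\psi)$ map $V_{\ge i}$ into $V_{\ge i-1}$. The same argument with $\ell$ and $U'_i$ shows that they map $V_{\le i}$ into $V_{\le i+1}$. So $\psi$ and $m$ are tridiagonal, and hence so is $n=m-h^{-1}[A,\psi]$. $\blacksquare$

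## 5. Conjugation by $W$

**Lemma 4.** *Put $y=Q^{-1}=W^{-1}mW$. Then*
$$y=WnW^{-1},\tag{14}$$
$$y+W\psi W^{-1}=\psi+m,\qquad y+W^{-1}\psi W=\psi+n,\tag{15}$$
$$A=W^{-1}kW+Wk^{-1}W^{-1}.\tag{16}$$

**Proof.** We first prove the three identities
$$\begin{gathered}n=W^{-2}mW^2,\qquad W^{-1}(\psi-y)W=\psi-y,\\ Ay+qW^{-1}\psi W+q^{-1}W\psi W^{-1}=a+a^{-1}.\end{gathered}\tag{17}$$
Let $E_i$ be the projection onto $V_i$ along the other eigenspaces of $A$. Fix $i,j\in\{0,\dots,d\}$, put $\tau=w_j/w_i$, and write $X\equiv Y$ for $E_iXE_j=E_iYE_j$. Then
$$AX\equiv\theta_iX,\qquad XA\equiv\theta_jX,\qquad W^{-1}XW\equiv\tau X.$$
So the $(i,j)$ blocks of (17) read
$$n\equiv\tau^2m,\qquad(\tau-1)(\psi-\tau m)\equiv0,\qquad \theta_i\tau m+(q\tau+q^{-1}\tau^{-1})\psi\equiv a+a^{-1}.\tag{18}$$
Note that scalar operators are $\equiv0$ when $i\ne j$.

If $|i-j|>1$, every term of (18) vanishes by Lemma 3.

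If $i=j$, then $\tau=1$. By (11), $m\equiv n$ and $\theta_im+(q+q^{-1})\psi\equiv a+a^{-1}$, as required.

If $|i-j|=1$, then
$$\theta_i=-q\tau-q^{-1}\tau^{-1},\qquad\theta_j=-q^{-1}\tau-q\tau^{-1}.$$
Indeed, $\tau=-aq^{d-2i-1}$ when $j=i+1$, and exchanging $i$ and $j$ inverts $\tau$. It follows that
$$q\theta_i-q^{-1}\theta_j=-(q^2-q^{-2})\tau,\qquad\theta_i-\theta_j=h(\tau^{-1}-\tau).$$
Thus (11) gives $\psi\equiv\tau m$ and $m-n\equiv(\tau^{-1}-\tau)\psi\equiv(1-\tau^2)m$. Together with the formula for $\theta_i$, these give (18). This proves (17).

The first identity of (17) is (14). The second now gives
$$W\psi W^{-1}-m=\psi-y=W^{-1}\psi W-n,$$
which is (15). Finally, by (9), (10) and (14), the right side of (16) multiplied on the right by $y$ equals
$$W^{-1}(km)W+W(m\ell)W^{-1}=a+a^{-1}-qW^{-1}\psi W-q^{-1}W\psi W^{-1}.$$
This is $Ay$ by the third identity of (17). Cancelling $y$ gives (16). $\blacksquare$

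## 6. Proof of Theorem 1

Take $t=a$ and define $e_i,g_i$ by the corresponding column of the table. Relation (1) is clear.

**The three corners.** By (9), $K^{-1}n=a\,m\ell$ and $nK^{-1}=a\,\ell m$. So the two rows of (10) say that
$$\langle m,K\rangle=a^{-1}\psi,\qquad\langle K^{-1},n\rangle=a\psi.\tag{19}$$

Apply $X\mapsto W^{-1}XW$ to the first statement. The result is $\langle g_0,e_0\rangle=a^{-1}(e_3-g_0)$, which is corner $0$ in the form (6).

Apply $X\mapsto WXW^{-1}$ to the second statement and use (14). The result is $\langle e_1,g_0\rangle=a(e_2-g_0)$, which is corner $2$ in the form (7).

By (15), corner $3$ in the form (6) is
$$\langle K^{-1},\,n+\psi\rangle=a\psi+a(m-K^{-1}).$$
In view of (19), this amounts to
$$-qK^{-1}\psi=a(m-K^{-1})=-q^{-1}\psi K^{-1},$$
which is again the first row of (10).

By Proposition 2, $V$ is an $a$-segregated $\boxtimes_q$-module.

**The Casimir element.** By (9) and (10),
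$$q^{-1}m=q^{-1}K^{-1}-k^{-1}\psi,\qquad qn=qK-k\psi.$$
The definition of $\Lambda$ therefore becomes
$$\Lambda=(A-k)\psi+q^{-1}m+qK=A\psi+q^{-1}m+qn.\tag{20}$$
Equation (16) says that $A=ae_0+a^{-1}e_1$. Hence (8) with $i=0$ gives
$$\Upsilon=(A-ae_0)\,W^{-1}\psi W+q^{-1}y+qe_0=W^{-1}\Lambda W.$$
By Proposition 2, $\Upsilon$ commutes with $e_0$ and $e_1$, and so with $A$. Since $W$ is a polynomial in $A$, it follows that $\Lambda=W\Upsilon W^{-1}=\Upsilon$.

**The second module.** Reverse the ordering $V_0,\dots,V_d$. This replaces $a$ by $a^{-1}$ and exchanges $K$ with $B$, hence $k$ with $\ell$. It fixes $M$ and $N$ by their definitions, $\psi$ by (10), and $\Lambda$ by (20). It multiplies $W$ by the scalar $(-a)^{-d}$, so it changes neither conjugation by $W$ nor $Q$. The case already proved, applied to the reversed ordering, is therefore the statement for $t=a^{-1}$. $\blacksquare$

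**Remark (the alternative definitions).** In [T1], each of $Q,\psi,\Lambda$ is defined as the common value of several expressions. The argument above also shows that these expressions agree.

- For $Q$, this is (14).
- For $\psi$, the four expressions are $\psi$, the operator $\psi'=q^{-1}(1-BK^{-1})(a-a^{-1}BK^{-1})^{-1}$ from the proof of Lemma 3, and their images under reversal.
- For $\Lambda$, equations (20), (11), (9) and (10) give
$$\Lambda=\psi A+qm+q^{-1}n=\psi(A-aK-a^{-1}K^{-1})+q^{-1}K+qK^{-1}.$$
The two expressions involving $B$ follow by reversal.

## References

Result numbers refer to the arXiv versions where these are listed.

[B1] S. Bockting-Conrad, *Two commuting operators associated with a tridiagonal pair*, Linear Algebra Appl. 437 (2012).

[B2] S. Bockting-Conrad, *Tridiagonal pairs of $q$-Racah type, the double lowering operator $\psi$, and the quantum algebra $U_q(\mathfrak{sl}_2)$*, arXiv:1307.7410.

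[B3] S. Bockting-Conrad, *Some $q$-exponential formulas involving the double lowering operator $\psi$ for a tridiagonal pair*, arXiv:1907.01157.

[IRT] T. Ito, H. Rosengren and P. Terwilliger, *Evaluation modules for the $q$-tetrahedron algebra*, Linear Algebra Appl. 451 (2014), 107–168; arXiv:1308.3480.

[ITT] T. Ito, K. Tanabe and P. Terwilliger, *Some algebra related to $P$- and $Q$-polynomial association schemes*, in Codes and Association Schemes, Amer. Math. Soc., 2001; arXiv:math/0406556.

[IT1] T. Ito and P. Terwilliger, *The $q$-tetrahedron algebra and its finite dimensional irreducible modules*, arXiv:math/0602199.

[IT2] T. Ito and P. Terwilliger, *The augmented tridiagonal algebra*, arXiv:0904.2889.

[T1] P. Terwilliger, *Tridiagonal pairs of $q$-Racah type and the $q$-tetrahedron algebra*, arXiv:2006.02511.

[T2] P. Terwilliger, *Twisting finite-dimensional modules for the $q$-Onsager algebra $\mathcal O_q$ via the Lusztig automorphism*, arXiv:2005.00457.
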